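\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Plancherel measures of polynomial hypergroups\\ via connection coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which measure classes with support $[-1,1]$ contain a measure whose orthogonal polynomials have nonnegative linearisation coefficients, that is, the Plancherel measure of a polynomial hypergroup. The only obstruction is an atom at the right endpoint. In particular, Plancherel measures can be singular continuous, dense pure point, or any mixture of spectral types. More precisely, every measure with full support and no atom at $1$ acquires nonnegative linearisation after multiplication by a positive function which is constant outside a set of arbitrarily small measure. The recurrence coefficients can be made to converge at the same time, which strengthens a theorem of Totik. The proof expresses linearisation coefficients through generating functions of connection coefficients, and compares these with the ultraspherical case.
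\end{abstract}

\noindent\textbf{AMS classification numbers} \, Primary 42C05, Secondary 43A62, 47B36, 33C45

\section{Introduction}

A probability measure $\mu$ on $[-1,1]$ with infinite support has orthonormal polynomials $P_0,P_1,P_2,\ldots$ with positive leading coefficients. They satisfy a recurrence
\begin{equation}
xP_n(x)=\beta_{n-1}P_{n-1}(x)+\gamma_nP_n(x)+\beta_nP_{n+1}(x),
\end{equation}
whose coefficients $\beta_n>0$ and $\gamma_n\in\mathbb{R}$ are the entries of a Jacobi operator with spectral measure $\mu$. The recurrence describes multiplication by $P_1$, and the following numbers describe all products.

\begin{definition}
The \emph{linearisation coefficients} of $\mu$ are given by
\begin{equation}
P_lP_m=\sum_{n=|l-m|}^{l+m}L_\mu(l,m,n)P_n,\qquad L_\mu(l,m,n)=\int P_lP_mP_n\,\d\mu .
\end{equation}
We call $(l,m,n)$ \emph{triangular} if $|l-m|\le n\le l+m$. The measure has \emph{nonnegative linearisation} if $L_\mu(l,m,n)\ge0$ for all $l,m,n$.
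\end{definition}

Under nonnegative linearisation, the product of two of the polynomials $P_n/P_n(1)$ is a convex combination of these polynomials. This defines a convolution of probability measures on $\{0,1,2,\ldots\}$, called a polynomial hypergroup, for which $\mu$ is the Plancherel measure \cite{Lasser,BH}.

It is an open problem to say which measures arise in this way. Kahler and Szwarc \cite{KS} record that they know of no convenient characterisation, in terms of either the measure or the recurrence. The point of this paper is to solve the problem up to equivalence (mutual absolute continuity) of measures, when the support is an interval. We prove the following new results.

If $\sigma$ is a probability measure with support $[-1,1]$,
\begin{itemize}
\item Theorem \ref{thm:general}: Some measure equivalent to $\sigma$ has nonnegative linearisation if and only if $\sigma(\{1\})=0$. In that case, for every $\eps>0$ there is such a measure $\mu$ for which $\d\mu/\d\sigma$ is constant outside a set of $\sigma$-measure less than $\eps$, $L_\mu(l,m,n)>0$ for every triangular triple, and
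\begin{equation}\label{eqn:lp}
\sum_{n=0}^\infty\left|\beta_n-\tfrac12\right|^p+|\gamma_n|^p<\infty\quad\text{for all }p>2.
\end{equation}
\item Theorem \ref{thm:even}: If $\sigma$ is even, then $\mu$ can be taken even, with strict positivity for every triangular triple of even sum.
\item Corollary \ref{cor:types}: A selfadjoint operator with simple spectrum $[-1,1]$ is unitarily equivalent to the Jacobi operator of a polynomial hypergroup if and only if $1$ is not an eigenvalue.
\end{itemize}

The first result is a correction theorem in the sense of Menshov: up to normalisation, $\sigma$ is altered only on a small set. It rests on two results about a fixed ultraspherical measure $\nu$.
\begin{itemize}
\item Theorem \ref{thm:criterion}: If the generating functions of the connection coefficients of $\mu$ are close to those of $\nu$ in a weighted sense, then $\mu$ has nonnegative linearisation.
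\item Theorem \ref{thm:local}: For measures which agree with $\nu$ near $\pm1$, this closeness can be read off from the Szeg\H{o} function and the leading coefficients. Nothing else is assumed about the singular part.
\end{itemize}

\subsection{Relation to existing work on linearisation}

Dougall's formula gives nonnegative linearisation for the ultraspherical polynomials of positive index, and Gasper determined exactly which Jacobi weights have it \cite{Askey75,Gasper}. Some do not, so the property depends on more than the measure class.

General sufficient conditions begin with Askey \cite{Askey70} and Szwarc \cite{Szwarc}. They ask for monotonicity of the recurrence coefficients, or of their even and odd subsequences. Such hypotheses restrict the spectral type. For example, if $\beta_n\to\frac12$ and $\gamma_n\to0$ with bounded variation, then $\mu$ is absolutely continuous on $(-1,1)$ with a positive continuous density \cite{MN}. There are also examples with discrete measures on countable compact sets \cite{Koornwinder,MS,KS}. Recent work includes new families with non-monotone Haar weights \cite{KO} and a criterion for finite systems \cite{Polzer}.

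To our knowledge, no polynomial hypergroup was known whose Plancherel measure has a singular continuous part, or has atoms dense in an interval.

\subsection{Relation to existing work on measures with convergent recurrence coefficients}

The corresponding question for the Nevai class, defined by $\beta_n\to\frac12$ and $\gamma_n\to0$, is well understood. Pure point and singular continuous examples were constructed by Lubinsky \cite{Lub88,Lub91} and by Van Assche and Magnus \cite{VAM}. Totik then proved that every measure with support $[-1,1]$ is equivalent to one in the Nevai class \cite{Totik}; see \cite[Sec.~2.10]{Simon} for a version on the circle with $\ell^p$ bounds for $p>2$.

We take from Totik's work the strategy of making infinitely many small modifications at increasing frequencies, each controlled by Szeg\H{o}'s theorem. Smallness of the resulting changes in the recurrence coefficients is not enough for us, because a linearisation coefficient can depend on arbitrarily many of them. The new ingredients are a criterion which is uniform in $l,m,n$, and a modification whose effect on the Szeg\H{o} function is prescribed in advance, whatever $\sigma$ may be.

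In Section \ref{sec:connection} we read Szeg\H{o} asymptotics as convergence of a connection coefficient matrix, along its diagonals, to a Toeplitz matrix; this interpretation is due to Webb and Olver \cite{WO}. The Wronskians in Section \ref{sec:local} are a scalar form of the familiar quotient of two solutions of the Riemann--Hilbert problem of Fokas, Its and Kitaev \cite{FIK}.

\subsection{Outline of the paper}

\begin{itemize}
\item Section \ref{sec:prelim} collects the classical results that we use.
\item In Section \ref{sec:connection} we relate connection and linearisation coefficients and prove the positivity criterion.
\item In Section \ref{sec:local} we verify the criterion at large degrees for measures which are ultraspherical near the endpoints, and show that it survives suitable perturbations.
\item In Section \ref{sec:construction} we construct the measures. Section \ref{sec:conclusions} lists remaining questions.
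\end{itemize}

\section{Szeg\H{o} theory and ultraspherical polynomials}\label{sec:prelim}

In this section we fix notation and state the known results on which the proofs depend.

Let $\D$ be the open unit disc, $\T$ the unit circle and $\omega$ normalised arc length on $\T$. The Joukowski map $x(z)=\frac12(z+z^{-1})$ takes $\D\setminus\{0\}$ bijectively to $\C\setminus[-1,1]$. A set, function or measure on $\T$ is \emph{symmetric} if it is invariant under $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto-\zeta$. The map $\zeta\mapsto\re\zeta$ identifies symmetric measures on $\T$ with even measures on $[-1,1]$, and we use the same letter for both.

Write $\mu=w\omega+\mu_s$, with $\mu_s$ singular. A \emph{Szeg\H{o} measure} will mean a symmetric probability measure with $\log w\in L^1(\omega)$. Its Szeg\H{o} function,
\begin{equation}
D(z)=\exp\left(\frac12\int\frac{\zeta+z}{\zeta-z}\log w(\zeta)\,\d\omega(\zeta)\right),\qquad z\in\D,
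\end{equation}
belongs to the Hardy space $H^2$, is even, is positive on $(-1,1)$, and satisfies $|D|^2=w$ almost everywhere on $\T$.

\begin{theorem}[{\cite[Secs.~1.5, 1.7, 2.3, 13.1]{Simon}}]\label{thm:szego}
Let $\mu$ be a symmetric probability measure with infinite support. Let $\varphi_n$ be its orthonormal polynomials on $\T$, and $\varphi_n^*(z)=z^n\varphi_n(1/z)$. There are numbers $\alpha_n\in(-1,1)$ such that, with $\rho_n=(1-\alpha_n^2)^{1/2}$,
\begin{enumerate}[(i)]
\item $\rho_n\varphi_{n+1}=z\varphi_n-\alpha_n\varphi_n^*$ and $\rho_n\varphi^*_{n+1}=\varphi_n^*-\alpha_nz\varphi_n$, and $\varphi_n^*$ has no zeros in $\overline{\D}$.
\item For $n\ge1$,
\begin{equation*}
\sqrt2\,z^nP_n(x(z))=\frac{\varphi_{2n}(z)+\varphi_{2n}^*(z)}{(1-\alpha_{2n-1})^{1/2}},\qquad
4\beta_n^2=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}).
\end{equation*}
\item If $\mu$ is a Szeg\H{o} measure, then $D(0)=\prod_{k\ge0}\rho_k$.
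\end{enumerate}
\end{theorem}

For a Szeg\H{o} measure we define
\begin{equation}\label{eqn:en}
e_n(\mu)=-2\log\big(\varphi_n^*(0)D(0)\big)=-\sum_{k\ge n}\log(1-\alpha_k^2)\ \ge\ \sum_{k\ge n}\alpha_k^2 .
\end{equation}
This decreases to zero as $n\to\infty$. Expanding the square gives
\begin{equation}\label{eqn:L2}
\int|\varphi_n^*D-1|^2\,\d\omega+\int|\varphi_n^*|^2\,\d\mu_s=2-2\varphi_n^*(0)D(0)\le e_n(\mu).
\end{equation}
For fixed indices, $P_n$, $\varphi_n$, $\alpha_n$ and $L_\mu(l,m,n)$ are continuous functions of finitely many moments. They are therefore continuous under weak convergence to a measure with infinite support.

Our reference measure is
\begin{equation}
\nu=w_\nu\,\omega,\qquad w_\nu(\zeta)=\kappa|1-\zeta^2|^{2\lambda},\qquad D_\nu(z)=\sqrt\kappa\,(1-z^2)^\lambda,\qquad\lambda=12,
\end{equation}
where $\kappa$ makes $\nu$ a probability measure. On $[-1,1]$ it is a multiple of $(1-x^2)^{\lambda-1/2}\d x$. Its orthonormal polynomials are $Q_n=C_n^{(\lambda)}/\|C_n^{(\lambda)}\|$, where $C_n^{(\lambda)}$ are the ultraspherical polynomials and the norm is that of $L^2(\nu)$. We write $(a)_k$ for the rising factorial.

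\begin{theorem}\label{thm:ultra}
The following hold.
\begin{enumerate}[(i)]
\item {\rm(Dougall; see \cite[Sec.~6.8]{AAR}.)} The number $\|C_n^{(\lambda)}\|^2$ is a fixed multiple of $(2\lambda)_n/(n!(n+\lambda))$. If $(l,m,n)$ is triangular with even sum $2s$, and $d_k=(\lambda)_k/k!$, then
\begin{equation*}
\int C_l^{(\lambda)}C_m^{(\lambda)}C_n^{(\lambda)}\,\d\nu=\|C_s^{(\lambda)}\|^2\,\frac{d_{s-l}d_{s-m}d_{s-n}}{d_s}.
\end{equation*}
\item {\rm(\cite[Eq.~(4.9.22)]{Szego}, extended to integer $\lambda$ by continuity.)} The function $(\sin\theta)^{2\lambda-1}Q_n(\cos\theta)$ is a constant multiple of
\begin{equation*}
\sum_{k=0}^{\lambda-1}\frac{(1-\lambda)_k(n+1)_k}{k!\,(n+\lambda+1)_k}\sin\big((n+2k+1)\theta\big).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:margin}
There is $c_0>0$ such that $L_\nu(l,m,n)\ge c_0(j+2)^{\lambda-1}$ whenever $1\le l\le m\le n$ and $j=\frac12(l+m-n)$ is a nonnegative integer.
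\end{corollary}
\begin{proof}
Both $d_k$ and $\|C_k^{(\lambda)}\|$ are comparable to $(k+1)^{\lambda-1}$. In Dougall's formula we have $s\ge n$, $s-l\ge m/2$, $s-m\ge l/2$ and $s-n=j$.
\end{proof}

\section{Connection coefficients and linearisation}\label{sec:connection}

In this section we reduce positivity, a statement about three indices, to estimates involving one index at a time. Throughout, $\mu$ is a symmetric probability measure with infinite support.

\subsection{Basic properties}

Let $T_k(\cos\theta)=\cos k\theta$ be the Chebyshev polynomials of the first kind.

\begin{definition}
For $n\ge1$ and $z\in\D$, define
\begin{equation}
A_n(z)=\sqrt2\,z^nP_n(x(z)),\qquad B_n(z)=\sqrt2\sum_{k=0}^\infty z^k\int P_nT_{n+k}\,\d\mu .
\end{equation}
The corresponding functions for $\nu$ are denoted $A_n^\nu$ and $B_n^\nu$.
\end{definition}

Consider the upper triangular connection coefficient matrix whose $n$th column expands $P_n$ in the basis $1,\sqrt2T_1,\sqrt2T_2,\ldots$. The first $n$ Taylor coefficients of $A_n$ are entries of this column, read upwards from the diagonal. Those of $B_n$ form the $n$th row of the inverse matrix. Both functions are even in $z$.

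We also use the functions of the second kind,
\begin{equation}
R_n(x)=\int\frac{P_n(s)}{x-s}\,\d\mu(s),\qquad S_n(x)=\int\frac{Q_n(s)}{x-s}\,\d\nu(s).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $l,m,n\ge1$ and $0<|z|<1$.
\begin{enumerate}[(i)]
\item $R_n(x(z))=2\sqrt2\,z^nB_n(z)/(z^{-1}-z)$.
\item $|B_n(z)|\le\sqrt2/(1-|z|)$. For a Szeg\H{o} measure, $|A_n(z)D(z)|\le\sqrt2/(1-|z|)^{1/2}$.
\item $\displaystyle A_n(z)B_n(z)=\int\frac{\zeta+z}{\zeta-z}P_n(\re\zeta)^2\,\d\mu(\zeta)$.
\item For every $0<r<1$,
\begin{equation}\label{eqn:contour}
\sqrt2\,L_\mu(l,m,n)=\int(r\zeta)^{n-l-m}\,(A_lA_mB_n)(r\zeta)\,\d\omega(\zeta).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in[-1,1]$ we have
\begin{equation}\label{eqn:kernel}
\frac1{x(z)-s}=\frac{2}{z^{-1}-z}\left(1+2\sum_{k\ge1}z^kT_k(s)\right).
\end{equation}
Integration against $P_n\,\d\mu$ gives (i). The coefficients of $B_n$ are at most $\sqrt2$ in modulus, and $\|A_nD\|_{H^2}^2\le2\int P_n^2\,\d\mu=2$, which gives (ii). By orthogonality $P_n(x)R_n(x)=\int P_n(s)^2(x-s)^{-1}\d\mu(s)$, so (iii) follows from (i), \eqref{eqn:kernel} and the symmetry of $\mu$.

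Finally, Cauchy's formula gives $L_\mu(l,m,n)=\frac1{2\pi i}\oint P_lP_mR_n\,\d x$ on any positively oriented contour around $[-1,1]$. Take the image of the clockwise circle $|z|=r$, and use (i) and $\d x=-\frac12(z^{-1}-z)\,\d z/z$.
\end{proof}

The next lemma says that the connection coefficient matrix and its inverse are asymptotically Toeplitz, with symbols $1/D$ and $D$. It is classical for a fixed measure, but we need to let the measure vary.

\begin{lemma}\label{lem:interior}
Consider a sequence of pairs $(\mu,n)$, with each $\mu$ a Szeg\H{o} measure, along which $n\to\infty$ and $e_n(\mu)\to0$. Then $A_nD\to1$ and $B_n/D\to1$ locally uniformly in $\D$.
\end{lemma}
\begin{proof}
The Blaschke products $\chi_k=\varphi_k/\varphi_k^*$ satisfy $\chi_{k+1}=(z\chi_k-\alpha_k)/(1-\alpha_kz\chi_k)$, so $|\chi_{k+1}|\le|z||\chi_k|+|\alpha_k|$. By \eqref{eqn:en},
\begin{equation*}
|\chi_{2n}(z)|\le|z|^n+\frac{e_n(\mu)^{1/2}}{1-|z|}\to0,
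\end{equation*}
and $\alpha_{2n-1}\to0$. By \eqref{eqn:L2}, $\varphi_{2n}^*D\to1$ in $H^2$. Hence
\begin{equation*}
A_nD=(1-\alpha_{2n-1})^{-1/2}(1+\chi_{2n})\varphi_{2n}^*D\to1 .
\end{equation*}
Equation \eqref{eqn:L2} also shows that $|\varphi_{2n}^*|^2\mu\to\omega$ in total variation. On $\T$ we have $P_n^2=|\varphi_{2n}^*|^2(1+\re\chi_{2n})/(1-\alpha_{2n-1})$. Lemma \ref{lem:basic}(iii) therefore gives
\begin{equation*}
A_n(z)B_n(z)=\int\frac{\zeta+z}{\zeta-z}(1+\re\chi_{2n})\,\d\omega+o(1)=1+\chi_{2n}(z)+o(1)\to1 .
\end{equation*}
All of these limits are locally uniform, and $B_n/D=A_nB_n/(A_nD)$.
\end{proof}

\subsection{The ultraspherical case}

For $\nu$ we need estimates up to a distance of order $1/n$ from the circle. Let
\begin{equation}
r_j=\left(\frac{j+1}{j+2}\right)^{1/2},\qquad\text{so that}\qquad 1-r_j^2=\frac1{j+2}.
\end{equation}

\begin{lemma}\label{lem:reference}
There is a constant $C$ such that for $n\ge1$ and $|z|\le r_n$,
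\begin{align}
|A_n^\nu D_\nu|+|B_n^\nu/D_\nu|&\le C,\label{eqn:refbound}\\
|(A_{n+1}^\nu-A_n^\nu)D_\nu|+|(B_{n+1}^\nu-B_n^\nu)/D_\nu|&\le C|1-z^2|+o(1),\label{eqn:refdiff}
\end{align}
where $o(1)$ tends to zero as $n\to\infty$, uniformly in $z$.
\end{lemma}
\begin{proof}
Write $u=z^2$. Multiplying the sum in Theorem \ref{thm:ultra}(ii) by $\sin\theta$ gives the cosine series of $Q_nw_\nu$, up to a constant. It shows that $B_n^\nu(z)$ is a multiple of the polynomial $(1-u)\,{}_2F_1(1-\lambda,n+1;n+\lambda+1;u)$. By Pfaff's transformation,
\begin{equation}\label{eqn:Bexplicit}
\frac{B_n^\nu(z)}{D_\nu(z)}=c_nF_n\left(\frac u{u-1}\right),\qquad F_n(\xi)=\sum_{k=0}^{\lambda-1}\frac{(1-\lambda)_k(\lambda)_k}{k!\,(n+\lambda+1)_k}\xi^k .
\end{equation}
Setting $z=0$ and using Lemma \ref{lem:interior} shows that $c_n\to1$.

By the definition of $B_n^\nu$, the same cosine series can be written
\begin{equation*}
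A_n^\nu(z)D_\nu(z)D_\nu(1/z)=B_n^\nu(1/z)+z^{2n}B_n^\nu(z)
\end{equation*}
on $\T$. Both sides are Laurent polynomials, so this holds for all $z\ne0$. Since $D_\nu(z)/D_\nu(1/z)=u^\lambda$,
\begin{equation}\label{eqn:Aexplicit}
A_n^\nu(z)D_\nu(z)=c_nF_n\left(\frac1{1-u}\right)+c_nu^{n+\lambda}F_n\left(\frac u{u-1}\right).
\end{equation}
If $|z|\le r_n$, the arguments of $F_n$ have modulus at most $n+2$. For $|\xi|\le n+2$, comparing term by term gives $|F_n(\xi)|\le C$ and $|F_{n+1}(\xi)-F_n(\xi)|\le C/n$. Also $|u^{n+1+\lambda}-u^{n+\lambda}|\le|1-u|$. Both estimates now follow from \eqref{eqn:Bexplicit} and \eqref{eqn:Aexplicit}.
\end{proof}

\subsection{A positivity criterion}

For $\nu$, the integrand in \eqref{eqn:contour} is largest near $\pm r$. We can therefore allow large relative errors elsewhere, measured by the weight
\begin{equation}
\Lambda(z)=\frac{|1-z^2|}{1-|z|^2}\ge1 .
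\end{equation}
Note that $\Lambda=1$ on $(-1,1)$.

\begin{definition}
The measure $\mu$ is \emph{$\eps$-close at degree $n\ge1$} if for each $j\in\{0,\ldots,n\}$ there is a number $a>0$ such that
\begin{equation}\label{eqn:close}
|(aA_n-A_n^\nu)D_\nu|<\eps\Lambda^3\quad\text{and}\quad|(a^{-1}B_n-B_n^\nu)/D_\nu|<\eps\Lambda^3\qquad\text{on the circle }|z|=r_j .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:criterion}
There is a constant $\eps_*\in(0,1)$ with the following property. If $\mu$ is $\eps_*$-close at every degree, then $L_\mu(l,m,n)>0$ for every triangular triple of even sum. In particular, $\mu$ has nonnegative linearisation.
\end{theorem}
\begin{proof}
All other coefficients vanish, by parity or orthogonality. Since $L_\mu$ is symmetric in its arguments and $L_\mu(0,n,n)=1$, we may assume $1\le l\le m\le n$. Let $j=\frac12(l+m-n)$, so that $0\le j\le l$.

Suppose that $\mu$ is $\eps$-close at degrees $l,m,n$, with $\eps<1$, and let $a_l,a_m,a_n$ be the numbers belonging to this $j$. By \eqref{eqn:refbound} and \eqref{eqn:close}, on $|z|=r_j$ we have
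\begin{equation*}
\left|\frac{a_la_m}{a_n}A_lA_mB_n-A_l^\nu A_m^\nu B_n^\nu\right|\le\frac{C\eps\Lambda^9}{|1-z^2|^{12}}=\frac{C\eps(j+2)^9}{|1-z^2|^3}.
\end{equation*}
Furthermore $r_j^{-2j}\le e$, and
\begin{equation*}
\int\frac{\d\omega(\zeta)}{|1-r_j^2\zeta^2|^3}\le\frac1{1-r_j^2}\int\frac{\d\omega(\zeta)}{|1-r_j^2\zeta^2|^2}=\frac{1}{(1-r_j^2)(1-r_j^4)}\le(j+2)^2 .
\end{equation*}
Applying \eqref{eqn:contour} to $\mu$ and $\nu$ with $r=r_j$, we obtain
\begin{equation*}
\left|\frac{a_la_m}{a_n}L_\mu(l,m,n)-L_\nu(l,m,n)\right|\le C\eps(j+2)^{11},
\end{equation*}
with $C$ an absolute constant. By Corollary \ref{cor:margin}, any positive $\eps_*<\min(1,c_0/C)$ will do.
\end{proof}

\section{Measures which are ultraspherical near the endpoints}\label{sec:local}

In this section we give conditions under which the criterion can be checked. For integers $b\ge1$ let
\begin{equation}
\Gamma_b=\{\zeta\in\T:|\arg\zeta^2|<2^{-b}\},\qquad I_b=\T\setminus\Gamma_b .
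\end{equation}
Thus $\Gamma_b$ consists of two arcs around $\pm1$, and $I_b$ corresponds to the interval $[-x_b,x_b]$, where $x_b=\cos2^{-b-1}$. For a Szeg\H{o} measure we write $H=D/D_\nu$.

\subsection{Asymptotics of the connection coefficients}

\begin{definition}
The class $\mathcal M_b$ consists of the Szeg\H{o} measures $\mu$ such that $\mu=\nu$ on $\Gamma_b$, $H(0)\ge e^{-b}$, and
\begin{equation}\label{eqn:flat}
\left|\left(\frac{H(z)}{H(|z|)}\right)^{\pm1}-1\right|\le\frac{\eps_*}2\Lambda(z)^2\quad\text{for all }z\in\D\text{ and both signs.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:local}
For each $b$ there is $\delta_b>0$ such that, if $\mu\in\mathcal M_b$, $n\ge1/\delta_b$ and $e_n(\mu)\le\delta_b$, then $\mu$ is $\eps_*$-close at degree $n$.
\end{theorem}
\begin{proof}
Suppose not. Then there is a sequence of triples $(\mu,n,z_0)$ with $\mu\in\mathcal M_b$, $n\to\infty$, $e_n(\mu)\to0$ and $|z_0|\le r_n$, such that one of the inequalities \eqref{eqn:close} fails at $z_0$ for $\eps=\eps_*$ and $a=H(|z_0|)$. We suppress the index of the sequence. Constants may depend on $b$, but not on this index.

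Since $\int\log^+w\,\d\omega\le1$ and $H(0)\ge e^{-b}$, the functions $\log(w/w_\nu)$ are bounded in $L^1(\omega)$. The formula
\begin{equation}\label{eqn:logH}
\log H(z)=\frac12\int_{I_b}\frac{\zeta+z}{\zeta-z}\log\frac{w}{w_\nu}\,\d\omega
\end{equation}
therefore extends the functions $\log H$ to a locally bounded family of analytic functions on $\C\setminus I_b$. At $z=1$ the integrand is odd under conjugation, so $H(1)=1$. Passing to a subsequence, $H$ converges locally uniformly on $\C\setminus I_b$ to a zero-free function $H_*$, and $z_0\to z_*\in\overline\D$. The numbers $a$ are bounded above and below. We show in three cases that both inequalities eventually hold at $z_0$, which is a contradiction.

\emph{Case 1: $z_*\in\D$.} Apply Lemma \ref{lem:interior} to $\mu$ and to $\nu$. The left-hand sides of \eqref{eqn:close} at $z_0$ are $|a/H(z_0)-1|+o(1)$ and $|H(z_0)/a-1|+o(1)$. By \eqref{eqn:flat} they are eventually less than $\eps_*\Lambda(z_0)^3$.

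\emph{Case 2: $z_*\in\T\setminus\{\pm1\}$.} Here $|D_\nu(z_0)|$ is bounded below, and $\Lambda(z_0)$ is comparable to $(1-|z_0|)^{-1}$, which tends to infinity. By Lemma \ref{lem:basic}(ii) and \eqref{eqn:flat}, at $z_0$ we have
\begin{equation*}
|aA_nD_\nu|=|a/H|\,|A_nD|\le C\Lambda^{5/2},\qquad|a^{-1}B_n/D_\nu|\le C\Lambda .
\end{equation*}
Together with \eqref{eqn:refbound}, this shows that the left-hand sides of \eqref{eqn:close} are $o(\Lambda^3)$.

\emph{Case 3: $z_*=\pm1$.} By evenness we may take $z_*=1$. For $k=n$ and $k=n+1$, consider
\begin{equation*}
W_k(x)=P_n(x)S_k(x)-R_n(x)Q_k(x).
\end{equation*}
This differs by a polynomial from $P_n(x)Q_k(x)\int(x-s)^{-1}\d(\nu-\mu)(s)$, so it extends analytically to $\C\setminus[-x_b,x_b]$. By Lemma \ref{lem:basic}(i),
\begin{equation}\label{eqn:W}
W_k(x(z))=\frac{2}{z^{-1}-z}\left(z^{k-n}A_nB_k^\nu-z^{n-k}B_nA_k^\nu\right).
\end{equation}

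Let $U$ be the open disc with centre $1$ and radius $\varrho=\frac12(1-x_b)$. The points $z\in\D$ with $x(z)\in\partial U$ lie in a compact subset of $\overline\D\setminus(I_b\cup\{0,\pm1\})$. At these points $|D|$ and $|D_\nu|$ are bounded below, and $|\im x(z)|\le C(1-|z|)$. By \eqref{eqn:W} and Lemma \ref{lem:basic}(ii),
\begin{equation*}
|W_k(x)|\le C|\im x|^{-2}\quad\text{on }\partial U .
\end{equation*}
On $\partial U$ we have $|(x-1)^2-\varrho^2|=2\varrho|\im x|$. Hence $((x-1)^2-\varrho^2)^2W_k(x)$ is uniformly bounded on $\partial U$, and so in $U$ by the maximum principle. The functions $W_k$ are thus locally uniformly bounded in $U$.

On $U\setminus[-1,1]$, Lemma \ref{lem:interior} and \eqref{eqn:W} give
\begin{equation*}
W_n\to\frac{2(H_*^{-1}-H_*)}{z^{-1}-z},\qquad W_{n+1}\to\frac{2(zH_*^{-1}-z^{-1}H_*)}{z^{-1}-z},\qquad z^{-1}W_n-W_{n+1}\to\frac2{H_*}.
\end{equation*}
By Vitali's theorem, $W_n$ and $W_{n+1}$ converge locally uniformly in all of $U$. Letting $z\nearrow1$ in the last formula shows that their limits at $x=1$ differ by $2$. Consequently,
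\begin{equation}\label{eqn:Wlimit}
W_n(x(z_0))=O(1),\qquad W_n(x(z_0))-W_{n+1}(x(z_0))\to2 .
\end{equation}

The recurrence for $\nu$ gives the Wronskian identity $\beta_n^\nu(Q_{n+1}S_n-Q_nS_{n+1})=1$, where $\beta_n^\nu\to\frac12$. It follows that $P_n=\beta_n^\nu(W_nQ_{n+1}-W_{n+1}Q_n)$ and $R_n=\beta_n^\nu(W_nS_{n+1}-W_{n+1}S_n)$. Equivalently,
\begin{equation*}
A_n=\beta_n^\nu\left(z^{-1}W_nA_{n+1}^\nu-W_{n+1}A_n^\nu\right),\qquad
B_n=\beta_n^\nu\left(zW_nB_{n+1}^\nu-W_{n+1}B_n^\nu\right).
\end{equation*}
Evaluate these at $z_0$, which tends to $1$. By Lemma \ref{lem:reference} and \eqref{eqn:Wlimit}, both $(A_n-A_n^\nu)D_\nu$ and $(B_n-B_n^\nu)/D_\nu$ tend to zero there. Since $a\to H_*(1)=1$, the left-hand sides of \eqref{eqn:close} tend to zero as well. This completes the proof.
\end{proof}

\subsection{Model Szeg\H{o} functions}

To remove the absolutely continuous part of a measure we must let $D(0)$ tend to zero. The next lemma shows that this is compatible with \eqref{eqn:flat}, provided that $\log w$ is lowered evenly, on average, over each $I_b$.

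For a finite sum $\tau=\sum_b\tau_b\mathbf 1_{I_b}$ with real coefficients, and for a function $f$ on $\D$, write
\begin{equation}
h_\tau(z)=-\frac12\int\frac{\zeta+z}{\zeta-z}\tau(\zeta)\,\d\omega(\zeta),\qquad\|f\|_\Lambda=\sup_{z\in\D}\frac{|f(z)|}{\Lambda(z)}.
\end{equation}

\begin{lemma}\label{lem:model}
There is a constant $\eps_0\in(0,\frac12]$ with the following property. If $0\le\tau_b\le\eps_0$ for all $b$, and $H=Ee^{h_\tau}$ with $\|E^{\pm1}-1\|_\Lambda\le\eps_0$, then $H$ satisfies \eqref{eqn:flat}.
\end{lemma}
\begin{proof}
Let $u=z^2$. Since $\mathbf 1_{I_b}=1-\mathbf 1_{\Gamma_b}$, the function $h_\tau(z)$ differs by a constant from $\frac12\sum_b\tau_b\Phi_b(u)$, where, with $\theta=2^{-b}$,
\begin{equation*}
\Phi_b(u)=\frac2\pi\sum_{k\ge1}\frac{\sin k\theta}ku^k,\qquad\Phi_b'(u)=\frac2\pi\,\frac{\sin\theta}{(e^{i\theta}-u)(e^{-i\theta}-u)}.
\end{equation*}
We bound $(1-|u|)|\Phi_b'(u)|$ in terms of $d=|1-u|\ge1-|u|$. If $\theta\le d/2$, both factors in the denominator have modulus at least $d/2$, giving the bound $C\theta/d$. If $\theta\ge4d$, both have modulus at least $\theta/4$, giving $Cd/\theta$. At most three values of $b$ remain. For these, one factor has modulus at least $\sin\theta$ and the other at least $1-|u|$, giving the bound $1$. Summing two geometric series, we find
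\begin{equation*}
(1-|u|^2)\left|\frac{\d h_\tau}{\d u}\right|\le C_1\eps_0,
\end{equation*}
with $C_1$ an absolute constant.

Thus $h_\tau$ is Lipschitz for the hyperbolic metric $|\d u|/(1-|u|^2)$. The distance from $u$ to $|u|$ in this metric is $\frac12\log\frac{1+q}{1-q}$, where
\begin{equation*}
1-q^2=\frac{(1-|u|^2)^2}{\big|1-|u|u\big|^2}\ge\frac{(1-|u|)^2}{4|1-u|^2}=\frac1{4\Lambda(z)^2}.
\end{equation*}
The distance is therefore at most $\log(4\Lambda)$. If $C_1\eps_0\le1$, then
\begin{equation*}
\left|e^{\pm(h_\tau(z)-h_\tau(|z|))}-1\right|\le(4\Lambda)^{C_1\eps_0}-1\le4C_1\eps_0\Lambda .
\end{equation*}
As $\Lambda(|z|)=1$, the left-hand side of \eqref{eqn:flat} is at most
\begin{equation*}
(1+4C_1\eps_0\Lambda)(1+\eps_0\Lambda)(1+\eps_0)-1\le C\eps_0\Lambda^2 .
\end{equation*}
It remains to take $\eps_0$ sufficiently small.
\end{proof}

\subsection{Stability under weakly small perturbations}

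\begin{definition}\label{def:admissible}
A pair $(\mu,\tau)$ is \emph{admissible at level $b$} if
\begin{enumerate}[(i)]
\item $\mu$ is a symmetric probability measure, $\mu=\nu$ on $\Gamma_b$, and $w/w_\nu$ is bounded below by a positive constant;
\item $\tau=\sum_{i=1}^b\tau_i\mathbf 1_{I_i}$ with $0\le\tau_i\le\eps_0$;
\item the function $E=He^{-h_\tau}$ satisfies $\|E^{\pm1}-1\|_\Lambda<\eps_0$;
\item $\mu$ is $\eps_*$-close at every degree.
\end{enumerate}
\end{definition}

The pair $(\nu,0)$ is admissible at every level, and a pair admissible at level $b$ is admissible at level $b+1$. Conditions (i)--(iii) imply $\mu\in\mathcal M_b$, by Lemma \ref{lem:model} and because $H(0)\ge\frac12e^{-b/4}\ge e^{-b}$.

\begin{proposition}\label{prop:stable}
Let $(\mu,\tau)$ be admissible at level $b$, and let $0\le t\le\delta_b/2$ with $\tau_b+t\le\eps_0$. Let $\mu^{[N]}$ be symmetric probability measures which equal $\nu$ on $\Gamma_b$ and converge weakly to $\mu$. Suppose that $w^{[N]}/w$ is bounded below by a positive constant independent of $N$, and that
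\begin{equation}\label{eqn:weaklog}
\log\big(w^{[N]}/w\big)\,\omega\to-t\mathbf 1_{I_b}\,\omega\quad\text{weakly as measures.}
\end{equation}
Then $(\mu^{[N]},\tau+t\mathbf 1_{I_b})$ is admissible at level $b$ for all large $N$. Moreover, for each $n$,
\begin{equation}\label{eqn:enlimit}
e_n(\mu^{[N]})\to e_n(\mu)+t\,\omega(I_b).
\end{equation}
\end{proposition}
\begin{proof}
Conditions (i) and (ii) are immediate. Equation \eqref{eqn:enlimit} follows from the first expression in \eqref{eqn:en}, from \eqref{eqn:weaklog}, and from the weak continuity of $\varphi_n^*(0)$.

Next we prove (iii). The functions $\log(w^{[N]}/w)$ vanish on $\Gamma_b$. They are uniformly bounded below and have bounded integrals, so they are bounded in $L^1(\omega)$. By \eqref{eqn:logH} and \eqref{eqn:weaklog}, the functions $H^{[N]}$ are locally bounded on $\C\setminus I_b$, uniformly in $N$, and $E^{[N]}\to E$ locally uniformly there, where $E^{[N]}$ is formed with $\tau+t\mathbf 1_{I_b}$. For each $M$ the closure of $\{z\in\D:\Lambda(z)\le M\}$ meets $\T$ at most at $\pm1$. Hence $(E^{[N]})^{\pm1}\to E^{\pm1}$ uniformly on this set.

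We claim that
\begin{equation}\label{eqn:crude}
|E^{[N]}|^{\pm1}\le C\Lambda^{1/2}\quad\text{in }\D,
\end{equation}
with $C$ independent of $N$. The real part of $h_{\tau+t\mathbf 1_{I_b}}$ is bounded, so it suffices to consider $H^{[N]}$. Its modulus is uniformly bounded below, because $w^{[N]}/w_\nu$ is. It is uniformly bounded above in a fixed neighbourhood of $\pm1$. Outside that neighbourhood, $\|D^{[N]}\|_{H^2}\le1$ gives
\begin{equation*}
|H^{[N]}|\le C|D^{[N]}|\le C(1-|z|^2)^{-1/2}\le C\Lambda^{1/2}.
\end{equation*}
This proves \eqref{eqn:crude}, and the same bound holds for the limit $E$. Therefore
\begin{equation*}
\limsup_{N\to\infty}\|(E^{[N]})^{\pm1}-E^{\pm1}\|_\Lambda\le2CM^{-1/2}\quad\text{for every }M\ge1 .
\end{equation*}
So (iii) holds for large $N$, and then $\mu^{[N]}\in\mathcal M_b$.

Finally we prove (iv). Fix $n_0\ge1/\delta_b$ with $e_{n_0}(\mu)<\delta_b/2$. For large $N$, \eqref{eqn:enlimit} gives $e_n(\mu^{[N]})\le e_{n_0}(\mu^{[N]})<\delta_b$ for all $n\ge n_0$. Theorem \ref{thm:local} then covers all of these degrees at once. For each $n<n_0$, we have $A_n^{[N]}\to A_n$ and $B_n^{[N]}\to B_n$ locally uniformly in $\D$, because their Taylor coefficients converge and are uniformly bounded. The finitely many strict inequalities \eqref{eqn:close} for these degrees therefore persist for large $N$.
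\end{proof}

\section{Construction of the Plancherel measures}\label{sec:construction}

In this section we transform $\nu$, by infinitely many applications of Proposition \ref{prop:stable}, into a measure equivalent to a given $\sigma$. At each step $\log w$ must drop by the same average amount $t$ throughout $I_b$. Where the density is still too large, we simply lower it. Where it has to be preserved, we obtain the same average by lowering it a great deal on a set of small measure. The mass removed is put back nearby in a form absolutely continuous with respect to $\sigma$, and so concentrated that it barely affects the Szeg\H{o} function.

\subsection{Even measures}

\begin{theorem}\label{thm:even}
Let $\sigma$ be an even probability measure with support $[-1,1]$ and $\sigma(\{1\})=0$, and let $0<\eps<1$. There is an even probability measure $\mu$, equivalent to $\sigma$, such that
\begin{enumerate}[(i)]
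\item $\d\mu/\d\sigma$ is constant outside a set of $\sigma$-measure less than $\eps$;
\item $L_\mu(l,m,n)>0$ for every triangular triple of even sum;
\item the recurrence coefficients satisfy \eqref{eqn:lp}.
\end{enumerate}
\end{theorem}
\begin{proof}
We work on $\T$. Write $\sigma=\sigma'\omega+\sigma_s$, where $\sigma'$ is a finite symmetric Borel function which vanishes on an $\omega$-null set carrying $\sigma_s$.

\emph{Step 1: the initial measure.} Choose a countable, dense, symmetric $\sigma$-null set containing $\pm1$. By inner regularity there is a symmetric compact set $K$, disjoint from it, on which $\sigma'$ is bounded and such that $\sigma(\T\setminus K)<\eps/2$. Then $K$ is nowhere dense, and $K\subset I_{b_0}$ for some $b_0$. For small $c>0$ set
\begin{equation*}
\mu_0=(1-c'\mathbf 1_{I_{b_0}})\nu+c\,\sigma_s|_K,\qquad c'=c\,\sigma_s(K)/\nu(I_{b_0}).
\end{equation*}
Apply Proposition \ref{prop:stable} to $(\nu,0)$ with $t=0$, along a sequence $c\to0$. We may then fix $c$ such that $(\mu_0,0)$ is admissible at level $b_0$ and the density of $\mu_0$ satisfies $w_0\ge c\sigma'$ on $K$. Define
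\begin{equation*}
X=K\cup\{\sigma'=0\},\qquad y=\begin{cases}c\sigma'&\text{on }X,\\ \infty&\text{on }\T\setminus X.\end{cases}
\end{equation*}

\emph{Step 2: one modification.} Let $(\mu,\tau)$ be admissible at level $b$, let $t>0$ be as in Proposition \ref{prop:stable}, and let $0<\eta<1$. Put
\begin{equation*}
\psi=\min\big(t,\log^+(w/y)\big),\qquad V_N=\{\zeta\in\T:|\arg\zeta^{2N}|<\pi\eta\},
\end{equation*}
so that $\psi=t$ where $y=0$ and $\psi=0$ where $y=\infty$. Define the symmetric function
\begin{equation*}
v_N=\begin{cases}\exp\big(-\psi-(t-\psi)\eta^{-1}\mathbf 1_{V_N}\big)&\text{on }I_b,\\ 1&\text{on }\Gamma_b.\end{cases}
\end{equation*}
Then $e^{-t/\eta}\le v_N\le1$, and $v_N<1$ on $V_N\cap I_b$. By Fej\'er's lemma,
\begin{equation}\label{eqn:fejer}
\int_{V_N}f\,\d\omega\to\eta\int f\,\d\omega\quad\text{for every }f\in L^1(\omega).
\end{equation}
Hence $(\log v_N)\,\omega\to-t\mathbf 1_{I_b}\omega$ weakly.

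Partition $[0,x_b]$ into $\lfloor\sqrt N\rfloor$ intervals of equal length, and call their preimages under $\zeta\mapsto|\re\zeta|$ \emph{cells}. The cells are symmetric and partition $I_b$. For a cell $Z$ let
\begin{equation*}
m_Z=\int_Z(1-v_N)w\,\d\omega\le1 .
\end{equation*}
For large $N$ every cell contains a full period of $\mathbf 1_{V_N}$, so $m_Z>0$.

Since $K$ is closed and nowhere dense, $Z\setminus K$ contains an arc, so $\sigma(Z\setminus K)>0$. We choose a symmetric probability measure $\pi_Z\ll\sigma$ on $Z\setminus K$ as follows. If $\sigma_s(Z\setminus K)>0$, it is the normalised restriction of $\sigma_s$ to $Z\setminus K$. Otherwise $\omega(Z\setminus X)>0$, and $\pi_Z$ is the normalised restriction of $\omega$ to a symmetric set $G_Z\subset Z\setminus X$ of positive measure. Define
\begin{equation}\label{eqn:step}
\mu^{[N]}=v_Nw\,\omega+\mu_s+\sum_Zm_Z\pi_Z .
\end{equation}
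Its density satisfies $w^{[N]}\ge v_Nw\ge e^{-t/\eta}w$ and, summing over the cells of the second kind,
\begin{equation*}
0\le\int\log\frac{w^{[N]}}{v_Nw}\,\d\omega\le\sum_Z\left(\omega(G_Z)\log\Big(1+\frac1{\omega(G_Z)}\Big)+\int_{G_Z}\log^+\frac1{v_Nw}\,\d\omega\right).
\end{equation*}
We take the sets $G_Z$ so small that the right-hand side is at most $1/N$. Then \eqref{eqn:weaklog} holds. The symmetric measures $\mu^{[N]}$ and $\mu$ agree on $\Gamma_b$ and give equal mass to every cell, so $\mu^{[N]}$ is a probability measure and $\mu^{[N]}\to\mu$ weakly. By Proposition \ref{prop:stable}, $(\mu^{[N]},\tau+t\mathbf 1_{I_b})$ is admissible at level $b$ for all large $N$.

\emph{Step 3: iteration.} For each $b\ge b_0$ choose an integer $M_b\ge2^b$ with $\eps_0/M_b\le\delta_b/2$. Starting from $(\mu_0,0)$, and for $b=b_0,b_0+1,\ldots$ in turn, perform Step 2 exactly $M_b$ times at level $b$ with $t=\eps_0/M_b$. Number all of these modifications consecutively by $k=0,1,2,\ldots$, so that the $k$th takes $\mu_k$ to $\mu_{k+1}$ with parameter $t_k$. Then
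\begin{equation}\label{eqn:tk}
\sum_kt_k=\infty,\qquad\sum_kt_k^{p/2}\le\sum_b2^{-b(p/2-1)}<\infty\quad\text{for }p>2 .
\end{equation}

In the $k$th modification use $\eta=\eta_k=2^{-k-4}\eps$. First choose $n_k$, larger than any earlier $n_i$, with $e_{n_k}(\mu_k)<t_k$. Then choose $N$ large enough for Step 2 and such that, writing $V^{(k)}=V_N$,
\begin{gather}
\int_{V^{(k)}}(1+w_k+\sigma')\,\d\omega\le4\eta_k,\label{eqn:c1}\\
L_{\mu_{k+1}}(l,m,n)\ge(1-2^{-k-1})L_{\mu_k}(l,m,n)\quad\text{for }l,m,n\le k,\label{eqn:c2}\\
e_{n_k}(\mu_{k+1})\le2t_k,\qquad\sum_{n<n_k}|\alpha_n(\mu_{k+1})-\alpha_n(\mu_k)|\le2^{-k}.\label{eqn:c3}
\end{gather}
This is possible by \eqref{eqn:fejer}, \eqref{eqn:enlimit} and weak continuity. For \eqref{eqn:c2}, note that by Theorem \ref{thm:criterion} each coefficient of $\mu_k$ either is strictly positive or vanishes for every even measure.

\emph{Step 4: convergence.} Each modification adds as much mass as it removes. No absolutely continuous mass is added on $X$, so $w_k$ decreases there and the total mass removed from $X$ is at most $1$. Outside $X$ we have $\psi=0$, so the $k$th modification removes mass only from $V^{(k)}$, and by \eqref{eqn:c1} it removes at most $4\eta_k$. Hence $\sum_k\|\mu_{k+1}-\mu_k\|<\infty$ in total variation. The limit $\mu=w\omega+\mu_s$ is a symmetric probability measure. Moreover $w_k\to w$ in $L^1(\omega)$, and the singular parts of $\mu_k$ increase to $\mu_s$.

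By \eqref{eqn:step}, $\mu_s\ll\sigma_s$ and $\mu_s|_K=c\sigma_s|_K$. After one modification at level $b$, the singular part dominates a positive multiple of $\sigma_s|_{I_b}$. The sets $I_b$ exhaust $\T\setminus\{\pm1\}$, so $\mu_s$ is equivalent to $\sigma_s$.

By \eqref{eqn:c1} and the Borel--Cantelli lemma, for $\omega$-almost every $\zeta$ there is $k_0$ such that, for all $k\ge k_0$, the point $\zeta$ lies outside $V^{(k)}$ and inside the set $I_b$ of the $k$th modification. If $\zeta\notin X$, then $w_k(\zeta)$ is positive and nondecreasing for $k\ge k_0$, so $w(\zeta)>0$. If $\zeta\in X$, then for $k\ge k_0$,
\begin{equation*}
w_{k+1}(\zeta)=\max\Big(e^{-t_k}w_k(\zeta),\ \min\big(w_k(\zeta),c\sigma'(\zeta)\big)\Big).
\end{equation*}
Since $\sum t_k=\infty$, it follows that $w(\zeta)=\min(w_{k_0}(\zeta),c\sigma'(\zeta))$. In both cases, $w(\zeta)>0$ if and only if $\sigma'(\zeta)>0$. Thus $\mu$ is equivalent to $\sigma$.

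\emph{Step 5: the three properties.} On $K\setminus\bigcup_kV^{(k)}$ we may take $k_0=0$, so $w=c\sigma'$ almost everywhere there. Also $\mu_s=c\sigma_s$ on $K$. Hence $\d\mu/\d\sigma=c$ outside a set of $\sigma$-measure at most
\begin{equation*}
\sigma(\T\setminus K)+\sum_k\int_{V^{(k)}}\sigma'\,\d\omega<\frac\eps2+4\sum_k\eta_k=\eps .
\end{equation*}
This proves (i). Property (ii) holds for every $\mu_k$ by Theorem \ref{thm:criterion}, and passes to the limit by \eqref{eqn:c2}.

For $n_k\le n<n_{k+1}$, write
\begin{equation*}
\alpha_n(\mu)=\alpha_n(\mu_{k+1})+\sum_{i>k}\big(\alpha_n(\mu_{i+1})-\alpha_n(\mu_i)\big).
\end{equation*}
By \eqref{eqn:c3} the second term is summable over $n$. By \eqref{eqn:en} and \eqref{eqn:c3}, $\sum_{n\ge n_k}|\alpha_n(\mu_{k+1})|^p\le(2t_k)^{p/2}$ for $p>2$. Therefore $(\alpha_n(\mu))\in\ell^p$, by \eqref{eqn:tk}. Since $\gamma_n=0$ for an even measure, (iii) follows from Theorem \ref{thm:szego}(ii).
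\end{proof}

\subsection{General measures}

A quadratic change of variable removes the symmetry, and also permits an atom at $-1$.

\begin{theorem}\label{thm:general}
Let $\sigma$ be a probability measure with support $[-1,1]$. Some probability measure equivalent to $\sigma$ has nonnegative linearisation if and only if $\sigma(\{1\})=0$. In that case, for every $\eps>0$ there is a probability measure $\mu$ equivalent to $\sigma$ such that $\d\mu/\d\sigma$ is constant outside a set of $\sigma$-measure less than $\eps$, $L_\mu(l,m,n)>0$ for every triangular triple, and \eqref{eqn:lp} holds.
\end{theorem}
\begin{proof}
Necessity is standard. Suppose that $\mu$ has nonnegative linearisation. All zeros of the $P_k$ lie in $(-1,1)$, so $P_k(1)>0$ and
\begin{equation*}
P_n(1)^2=\sum_kL_\mu(n,n,k)P_k(1)\ge L_\mu(n,n,0)=1 .
\end{equation*}
Bessel's inequality for $\mathbf 1_{\{1\}}$ reads $\sum_n\mu(\{1\})^2P_n(1)^2\le\mu(\{1\})$, which forces $\mu(\{1\})=0$.

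Conversely, suppose that $\sigma(\{1\})=0$, and take $\eps<1$. Let $\tilde\sigma$ be the even measure whose image under $T_2(x)=2x^2-1$ is $\sigma$. It has support $[-1,1]$ and no atoms at $\pm1$. Let $\tilde\mu$ be given by Theorem \ref{thm:even}, and let $\mu$ be its image under $T_2$. Then $\mu$ is equivalent to $\sigma$, and $\frac{\d\mu}{\d\sigma}\circ T_2=\frac{\d\tilde\mu}{\d\tilde\sigma}$. Furthermore $P_n\circ T_2=\tilde P_{2n}$, so
\begin{equation*}
L_\mu(l,m,n)=L_{\tilde\mu}(2l,2m,2n)>0
\end{equation*}
for every triangular triple. Applying the recurrence for $\tilde\mu$ twice gives $\beta_n=2\tilde\beta_{2n}\tilde\beta_{2n+1}$ and $\gamma_n=2\tilde\beta_{2n-1}^2+2\tilde\beta_{2n}^2-1$ for $n\ge1$. This proves \eqref{eqn:lp}.
\end{proof}

\begin{remark}
The range $p>2$ is optimal. By the theorem of Killip and Simon \cite{KillipSimon}, convergence of the sum in \eqref{eqn:lp} for $p=2$ implies that the absolutely continuous part of $\mu$ has positive density almost everywhere on $[-1,1]$.
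\end{remark}

\begin{corollary}\label{cor:types}
A selfadjoint operator with simple spectrum $[-1,1]$ is unitarily equivalent to the Jacobi operator of a polynomial hypergroup if and only if $1$ is not an eigenvalue. In particular, the Plancherel measure of a polynomial hypergroup can be
\begin{enumerate}[(i)]
\item purely singular continuous, with support $[-1,1]$;
\item pure point, with any prescribed countable dense subset of $[-1,1)$ as its set of atoms;
\item equivalent to Lebesgue measure restricted to any Borel subset of $[-1,1]$ which meets every nondegenerate subinterval in positive measure.
\end{enumerate}
\end{corollary}
\begin{proof}
Such an operator is unitarily equivalent to multiplication by $x$ on $L^2(\sigma)$, for a probability measure $\sigma$ with support $[-1,1]$. Its eigenvalues are the atoms of $\sigma$, and two such multiplication operators are unitarily equivalent exactly when the measures are equivalent. All of the statements therefore follow from Theorem \ref{thm:general}.
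\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that, when the support is $[-1,1]$, nonnegative linearisation restricts the null sets of the orthogonality measure in only one way: it forbids an atom at $1$. Every other measure with this support can be corrected on a set of small measure so as to become a multiple of a Plancherel measure.

Several questions remain. Our results classify measure classes, and do not give a necessary and sufficient test for an individual measure. The correcting density is merely measurable. For which $\sigma$ can it be taken continuous on $(-1,1)$?

The proof also uses the fact that the support is an interval, both in the choice of reference measure and in Szeg\H{o}'s theorem. Which compact sets support Plancherel measures, and which classes occur on them? For a finite union of intervals, the first missing ingredient is a reference measure with a lower bound like that of Corollary \ref{cor:margin}.

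Finally, the index $\lambda=12$ was chosen to leave room in the proof of Theorem \ref{thm:criterion}. It would be interesting to know how far it can be lowered, and more generally how slowly the Haar weights $P_n(1)^2$ can grow when the Plancherel measure is singular and has full support.

\end{document}
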